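\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\centerline{\Large Non-leptonic $\Lambda_b$ decays to anticharmed hadrons}
\centerline{\Large without the factorization ansatz}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The decays $\Lambda_b\to HX$, where $H$ contains a $\bar c$ quark and $X$ is an
arbitrary hadronic system, are studied in the heavy quark limit, with neither
factorization nor a quark model. It is shown that the spin of the $\Lambda_b$
passes to the $\bar c$ with a known weight, whatever $H$ and $X$ are. As a result
the rate for a pseudoscalar meson equals the rate for its longitudinally polarized
vector partner at every point of phase space. The vector to pseudoscalar ratio lies
between $(3-\beta)/(1+\beta)$ and $(3+\beta)/(1-\beta)$, where $\beta$ is the meson
velocity, and two azimuthal moments of the vector meson vanish. The rate relations
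are extended to doublets of any spin. In two body decays one ratio of rates fixes
all the longitudinal asymmetries. Predictions are given for $pD_s^*$,
$\Lambda\eta_c$ and the three body modes $\Lambda_c\bar D^*K$,
$\Sigma_c^{(*)}\bar D^*K$ and $J/\psi\,pK$. Absolute rates are not determined.
\end{abstract}

\section{INTRODUCTION}
Non-leptonic decays of the $\Lambda_b$ depend on matrix elements of four quark
operators which cannot yet be computed in QCD. Fayyazuddin and Riazuddin \cite{FR}
estimated them for the final states $\Lambda J/\psi$, $\Lambda_cD_s^{(*)}$,
$\Lambda\bar D$ and $pD_s$. They assumed factorization, with a free parameter $\xi$
for the neglected color octet terms, and took the form factors from a quark model.
Lattice QCD has since supplied form factors \cite{lat}, and factorization has been
carried to two loops for the emission of a light meson \cite{HKL}. That analysis does
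not cover a meson containing a $\bar c$ quark. Recent model calculations of
$\Lambda_b\to\Lambda D$ add non-factorizable terms \cite{Rui,LSQ}, and Ref.~\cite{Rui}
finds that they dominate. When LHCb observed $\Lambda_cD_s^*$ and
$\Lambda_c\bar D^{(*)0}K^-$ \cite{LHCb1}, it noted that predictions for the
$D_s^*/D_s$ ratio ranged from 0.75 to 2.2, and that none existed for the three body
modes.

Heavy quark spin symmetry \cite{IW} offers a way around factorization. Grinstein,
Kilian, Mannel and Wise \cite{GKMW} used it to relate $\Lambda_b\to\Lambda_cD_s$ to
$\Lambda_b\to\Lambda_cD_s^*$, and further two body modes were studied in the
effective theory by Mannel and Roberts \cite{MR}. Liang and Oset \cite{LO} worked out
the vector to pseudoscalar ratio in a spectator model. The reduction of the ground
state two body amplitudes to two functions belongs to the line of work begun in
Ref.~\cite{GKMW}, and we claim no novelty for it.

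Here we determine the spin dependence of \emph{every} decay $\Lambda_b\to HX$ in
which $H$ belongs to a doublet of the $\bar c$ spin symmetry. The system $X$ may
contain any number of hadrons. Color octet terms, quark exchange and final state
interactions are all included. To our knowledge the resulting sum rules, bounds and
null tests for multibody states and for general doublets are new. The counting of
helicity probabilities follows the treatment of fragmentation by Falk and Peskin
\cite{FP}.

The decays are generated by the current-current Hamiltonian used in Ref.~\cite{FR},
\begin{equation}\label{H}
H_{eff}=\frac{G_F}{\sqrt2}\sum_{q=u,c}V_{qb}V^*_{cs}\,(C_1O_1^q+C_2O_2^q),
\end{equation}
\begin{equation}\label{O}
O_1^q=(\bar q^ib_i)_{V-A}(\bar s^kc_k)_{V-A},\qquad
O_2^q=(\bar q^ib_k)_{V-A}(\bar s^kc_i)_{V-A},
\end{equation}
where $i,k$ are color indices. The values of $C_1$ and $C_2$ will not be needed.
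In the $\Lambda_b$ rest frame let $H$ move along the $z$ axis, with rapidity $y$ and
velocity $\beta$:
\begin{equation}\label{y}
\cosh y=\frac{m_{\Lambda_b}^2+m_H^2-m_X^2}{2m_{\Lambda_b}m_H},\qquad \beta=\tanh y .
\end{equation}
We denote by $j$ the angular momentum of everything in $H$ except the $\bar c$ spin.
The doublet then has spins $J=j\pm\frac12$, and its helicity is called $M$. The
pairs $(\bar D,\bar D^*)$ and $(D_s^-,D_s^{*-})$ have $j=\frac12$. So does
$(\eta_c,J/\psi)$, where $j$ is the spin of the $c$ quark.

Section 2 gives the general amplitude and its consequences, the derivation being
left to the appendix. Section 3 turns to particular modes and to the data, and
Section 4 contains the conclusions.

\section{DECAY AMPLITUDES IN THE HEAVY QUARK LIMIT}
We work at leading order in the heavy quark effective theory. The Hamiltonian
(\ref{H}) is matched at tree level, and the interactions of the effective theory are
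kept to all orders. For charmonium the corresponding statement is leading order in
the relative velocity \cite{BBL}, and we consider only $S$ waves.

Let $r=\pm\frac12$ be the spin of the $\Lambda_b$ along $z$. It is shown in the
appendix that
\begin{equation}\label{main}
\boxed{\;A(r;J,M;X)=e^{ry}\,
\big\langle \tfrac12\,r;\;j,\,M-r\,\big|\,J\,M\big\rangle\;N_{M-r}(X)\;}
\end{equation}
for any state $X$. The $2j+1$ complex functions $N_m(X)$, $m=-j,\dots,j$, contain all
the hadronic dynamics and do not depend on $r$ or $J$. They replace $2(4j+2)$
helicity amplitudes. The same formula holds for $\Xi_b$ decays and for $s\to d$.

Two facts lie behind Eq.~(\ref{main}). The $V-A$ interaction couples the $b$ and $c$
fields to a Lorentz scalar, and the $b$ quark carries the whole spin of the
$\Lambda_b$. The second fails for a $B$ meson, where the two $b$ spin states
interfere.

Take the $\Lambda_b$ to be unpolarized, fix $y$, and sum over any chosen set of
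states $X$. Let $\Gamma$ be the rate into the whole doublet, and let
$w_m\propto\sum_X|N_m|^2$ be normalized to $\sum_m w_m=\Gamma$. The two values of $r$
add incoherently, with weights $e^{\pm y}/(2\cosh y)=(1\pm\beta)/2$. Inserting the
squared Clebsch--Gordan coefficients gives
\begin{equation}\label{rates}
\Gamma(j\pm\tfrac12,M)=
\frac{(j+\frac12\pm M)(1+\beta)\,w_{M-\frac12}
+(j+\frac12\mp M)(1-\beta)\,w_{M+\frac12}}{2(2j+1)},
\end{equation}
with $w_m=0$ for $|m|>j$. Setting $M=0$ we find, for every meson doublet,
\begin{equation}\label{sum}
\Gamma(j+\tfrac12,0)=\Gamma(j-\tfrac12,0).
\end{equation}
This sum rule does not contain $\beta$. It therefore holds point by point in phase
space, for each spin state of $X$, and after any integration. Summing
Eq.~(\ref{rates}) over $M$ gives
\begin{equation}\label{Rj}
\frac{\Gamma(j+\frac12)}{\Gamma(j-\frac12)}
=\frac{j+1+\beta\langle m\rangle}{j-\beta\langle m\rangle},
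\qquad \langle m\rangle=\frac1\Gamma\sum_m m\,w_m\in[-j,j].
\end{equation}

For $j=\frac12$ we write $\zeta=2\langle m\rangle$. We call the spin zero rate
$\Gamma_P$, and the spin one rates $\Gamma_M$, with sum $\Gamma_V$. Then
\begin{equation}\label{half}
\Gamma_P=\Gamma_0=\frac\Gamma4(1-\beta\zeta),\qquad
\Gamma_{\pm1}=\frac\Gamma4(1\pm\beta)(1\pm\zeta).
\end{equation}
The ratio $R=\Gamma_V/\Gamma_P$ and the longitudinal fraction
$f_L=\Gamma_0/\Gamma_V$ thus satisfy
\begin{equation}\label{fL}
f_L=\frac1R,\qquad R=\frac{3+\beta\zeta}{1-\beta\zeta},
\end{equation}
\begin{equation}\label{bound}
\frac{3-\beta}{1+\beta}\le R\le\frac{3+\beta}{1-\beta}.
\end{equation}
The lower limit decreases with $\beta$ and the upper limit increases. Hence
Eq.~(\ref{bound}) also holds for integrated rates, with $\beta$ replaced by its
largest value. In particular the vector mode always has the larger rate. The
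appendix exhibits two body amplitudes which attain both limits.

The decay distribution of the vector meson is constrained as well. Let
$(\theta,\phi)$ give the direction of a decay product in its rest frame, with $\phi$
measured from a plane fixed by the momenta in $X$. Then $d\Gamma/d\Omega=3G/4\pi$
for $D^*\to D\pi$, and $d\Gamma/d\Omega=3(\Gamma_V-G)/8\pi$ for $D^*\to D\gamma$ or
$J/\psi\to\ell^+\ell^-$, where
\begin{equation}\label{G}
G=\Gamma_P\cos^2\theta+\frac{\Gamma_V-\Gamma_P}{2}\sin^2\theta
-\frac{\Gamma}{4}\,\beta\,n_\perp\sin2\theta\,\cos(\phi-\phi_0)
\end{equation}
and $n_\perp^2\le1-\zeta^2$. In general this distribution has five anisotropy
coefficients. Here one is fixed by $R$, two are bounded, and the coefficients of
$\cos2\phi$ and $\sin2\phi$ vanish.

If the $\Lambda_b$ has polarization ${\bf P}$, the rate summed over the doublet is
\begin{equation}\label{pol}
d\Gamma\propto 1+\beta\,{\bf P}\cdot\hat{\bf z}
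\end{equation}
for every $X$. No correlation of ${\bf P}$ with any other momentum or spin survives.

These relations receive corrections of order $\Lambda_{QCD}/m_c$ and $\alpha_s(m_c)$,
which we do not calculate. The latter include hard gluons exchanged between a heavy
quark and an energetic light hadron. Penguin operators are omitted for $q=c$ and are
absent for $q=u$. The corrections are enhanced near a resonance whose width is
smaller than its hyperfine splitting \cite{FP}. Such a state should be removed from
the sample, or its doublet taken as $H$.

\section{APPLICATIONS}
We begin with the case in which $X$ is one baryon, of any spin and of helicity
$\lambda$. Conservation of $J_z$ requires $r=M-\lambda$, so that only $N_\lambda$
contributes in Eq.~(\ref{main}). For $j=\frac12$ two amplitudes $N_\pm$ remain, and
the helicities $\lambda=\pm\frac32$ are forbidden. The six couplings of a spin
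$\frac32$ resonance in $\Lambda_b\to\Lambda^*J/\psi$, for example, reduce to two.

Let $\alpha_P$ and $\alpha_V$ be the asymmetries of the baryon direction with respect
to the $\Lambda_b$ spin, and $P_V$ the longitudinal polarization of the baryon in the
vector mode. Averaging $-2r$ and $2\lambda$ with the weights in Eq.~(\ref{rates})
gives
\begin{equation}\label{asym}
\alpha_P=\frac{\zeta-\beta}{1-\beta\zeta},\qquad
\alpha_V=-\frac{3\beta+\zeta}{3+\beta\zeta},\qquad
P_V=\frac{3\zeta+\beta}{3+\beta\zeta}.
\end{equation}
Since $\beta\zeta=(R-3)/(R+1)$ by Eq.~(\ref{fL}), one measured ratio of rates
determines all three.

Factorization is a special case. With the heavy quark form factors \cite{MRR}
\begin{equation}\label{ff}
\langle B|\bar q\,\Gamma' b|\Lambda_b\rangle
=\bar u_B\,(F_1+F_2\,\gamma\cdot v)\,\Gamma' u ,
\end{equation}
where $\Gamma'$ is any Dirac matrix and $v$ the $\Lambda_b$ velocity, it gives (see
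the appendix)
\begin{equation}\label{fact}
N_\lambda=\pm K\,e^{-\lambda y}\left(F_1e^{-\lambda y_B}+F_2e^{\lambda y_B}\right).
\end{equation}
Here $y_B$ is the rapidity of the baryon, and $K$ is proportional to $C_1+\xi C_2$ or
$C_2+\xi C_1$. For $F_2=0$ we have $\zeta=-\tanh(y+y_B)$. With the masses of
Ref.~\cite{FR}, Eq.~(\ref{asym}) then gives $-0.21$, $-0.42$ and $-0.98$ for
$\Lambda J/\psi$, $\Lambda_cD_s^*$ and $\Lambda_cD_s$. These are the leading factors
in the three asymmetries found there, which checks Eq.~(\ref{main}). All effects
beyond factorization amount, in the limit, to giving $K$ a separate complex value for
each baryon helicity.

The numerical results are collected in Table 1. We use spin averaged masses $m_H$,
namely 2.076, 1.971, 1.975, 2.424 and 3.069 GeV for the $D_s$, $\bar D^0$, $D^-$,
$D_{s0}^*$ and $\eta_c$ doublets, and $m_{\Lambda_b}=5.620$ GeV. All quoted errors
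are experimental, with correlations neglected.

\begin{table}[ht]
\caption{The limits (\ref{bound}) on $R$, and the longitudinal fraction predicted by
Eq.~(\ref{fL}) from the measured $R$. For three body modes $\beta$ is the largest
velocity.}
\centerline{\begin{tabular}{llcccc}\hline\hline
$X$&Doublet&$\beta$&Allowed $R$&Measured $R$&$f_L$\\ \hline
$\Lambda$&$\eta_c,J/\psi$&0.497&1.67--7.0&&\\
$\Lambda_c$&$D_s,D_s^*$&0.649&1.43--10.4&$1.67\pm0.06$ \cite{LHCb1}&$0.60\pm0.02$\\
$\Lambda_c$&$D_{s0}^*,D_{s1}(2460)$&0.534&1.61--7.6&&\\
$\Lambda$&$\bar D^0,\bar D^{*0}$&0.762&1.27--15.8&&\\
$p$&$D_s,D_s^*$&0.745&1.29--14.7&&\\ \hline
$\Lambda_cK^-$&$\bar D^0,\bar D^{*0}$&0.602&1.50--9.0&$3.09\pm0.14$ \cite{LHCb1}&$0.32\pm0.02$\\
$\Sigma_c^{++}K^-$&$D^-,D^{*-}$&0.560&1.56--8.1&$2.26\pm0.24$ \cite{LHCb4}&$0.44\pm0.05$\\
$\Sigma_c^{*++}K^-$&$D^-,D^{*-}$&0.542&1.59--7.7&$1.95\pm0.42$ \cite{LHCb4}&$0.51\pm0.11$\\
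$pK^-$&$\eta_c,J/\psi$&0.465&1.73--6.5&$3.0\pm0.6$ \cite{LHCb5}&$0.33\pm0.06$\\
\hline\hline
\end{tabular}}
\end{table}

Consider first $\Lambda_b\to\Lambda J/\psi$, where the accuracy of the limit can be
measured. The 13 TeV angular moments of Ref.~\cite{LHCb2} are ${\cal M}_2=0.239$,
${\cal M}_4=-0.273$ and ${\cal M}_5=-0.179$. With $\alpha_\Lambda=0.750$ they give
\[
f_L=1-2{\cal M}_2=0.52,\qquad
P_V=\frac{2{\cal M}_4+{\cal M}_5}{\alpha_\Lambda}=-0.97,\qquad
\alpha_V=\frac{2{\cal M}_4-3{\cal M}_5}{\alpha_\Lambda}=-0.01 .
\]
Taking $P_V$ as input, Eqs.~(\ref{fL}) and (\ref{asym}) predict $f_L=0.59$ and
$\alpha_V=-0.20$. The disagreement is well outside the experimental errors. It comes
from the ratio of the $M=-1$ and $M=0$ amplitudes, which is $\sqrt2\,e^{-y}=0.82$ in
Eq.~(\ref{main}) and 0.97 in the data. A 19\% correction is of the size expected for
charm.

For any $\zeta$, moreover,
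\begin{equation}
\alpha_V\le-\frac{3\beta-1}{3-\beta}=-0.20 .
\end{equation}
The difference between the data and the value $-0.18$ of Ref.~\cite{FR} is therefore
a breaking of the spin symmetry. No choice of $\xi$, of the form factors (\ref{ff}),
or of symmetric non-factorizable terms can remove it. To the same accuracy the sum
rule (\ref{sum}) predicts
\begin{equation}
B(\Lambda_b\to\Lambda\eta_c)/B(\Lambda_b\to\Lambda J/\psi)=f_L=0.52 .
\end{equation}

For $\Lambda_b\to\Lambda_cD_s^{(*)}$ the limit $R\ge1.43$ shows that the lower
published values can arise only through symmetry breaking. The asymmetries implied by
the measured ratio are compared with factorization in Table 2. A 10\% shift in $R$
accounts for the whole difference between the last two rows, so the data give no
evidence against factorization in this mode.

\begin{table}[ht]
\caption{Results for $\Lambda_b\to\Lambda_cD_s^{(*)}$.}
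\centerline{\begin{tabular}{lcccc}\hline\hline
&$R$&$\alpha_P$&$\alpha_V$&$P_V$\\ \hline
Ref.~\cite{FR}&1.46&$-0.98$&$-0.40$&\\
Eq.~(\ref{fact}), $F_2=0$&1.52&$-0.98$&$-0.43$&$-0.85$\\
Eq.~(\ref{asym}), measured $R$&$1.67\pm0.06$&$-0.946\pm0.014$&$-0.47\pm0.02$&$-0.66\pm0.07$\\
\hline\hline
\end{tabular}}
\end{table}

We turn to the $b\to u$ modes. From
$B(\Lambda_b\to pD_s)=(12.6\pm1.3)\times10^{-6}$ \cite{LHCb3} and Eq.~(\ref{bound})
we obtain
\begin{equation}
B(\Lambda_b\to pD_s^*)\ge(1.6\pm0.2)\times10^{-5},
\end{equation}
with no form factor input. In terms of $t=|N_+/N_-|^2$,
\begin{equation}
R=\frac{3-\beta+t(3+\beta)}{1+\beta+t(1-\beta)} .
\end{equation}
Equation (\ref{fact}) with $F_2=0$ gives $t=0.006$. Even $|N_+|=0.3|N_-|$ would raise
$R$ only from 1.29 to 1.47, so the rate should lie close to the bound. The limits for
$\Lambda\bar D^{(*)0}$ in Table 1 remain valid if the non-factorizable terms
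dominate. Ref.~\cite{FR} proposed to extract $|V_{ub}/V_{cb}|$ from ratios such as
$\Gamma(pD_s)/\Gamma(\Lambda_cD_s)$. The symmetry does not relate the functions $N_m$
of different channels, so that method still needs a dynamical assumption.

Finally we consider the three body modes. All four measured ratios in Table 1 lie in
the allowed ranges. For $\Lambda_c\bar D^{(*)0}K^-$ the data give an average
$\beta\zeta=0.02\pm0.04$, against $-0.50\pm0.04$ for $\Lambda_cD_s^{(*)}$. This is
natural: the $D_s$ receives a left-handed $s$ quark from the weak vertex, while the
$u$ quark of the $\bar D^0$ does not come from that vertex.

The values of $f_L$ in the lower half of the table are predictions for future angular
analyses. They refer to the symmetry limit and to the full samples, from which narrow
resonances have not been removed. The $D^*$--$D$ splitting alone changes the three
body phase space by about 30\%. Better tests are to compare the distributions in
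Eq.~(\ref{sum}) away from thresholds and narrow resonances, and to look for the
$2\phi$ terms absent from Eq.~(\ref{G}). The second test needs only the vector mode.

\section{CONCLUSIONS}
We have obtained the complete spin dependence of $\Lambda_b\to HX$ at leading order
in the heavy quark expansion, for any recoiling system and any $\bar c$ spin doublet.
It is contained in Eq.~(\ref{main}), which involves neither the parameter $\xi$ nor
a model of the hadrons. The leading asymmetries of Ref.~\cite{FR} are recovered as a
special case, and the two body relations of Ref.~\cite{GKMW} are extended to
multibody states and excited doublets. The main consequences are the sum rule
(\ref{sum}), the bounds (\ref{bound}), and the distributions (\ref{G}) and
(\ref{pol}).

The method does not fix absolute rates and so does not sharpen $|V_{ub}/V_{cb}|$. Its
corrections have not been calculated. In $\Lambda_b\to\Lambda J/\psi$ they are about
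20\% in amplitude. Outside the symmetry limit a measured departure from these
relations is a direct measure of heavy quark spin breaking, which a spin symmetric
failure of factorization cannot imitate.

\appendix
\section{APPENDIX}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
We first derive Eq.~(\ref{main}). In the chiral basis
$(\bar qq')_{V-A}=2q_L^\dagger\bar\sigma^\mu q_L'$, with
$\bar\sigma^\mu=(1,-\vec\sigma)$. Let $\epsilon=i\sigma_2$. Completeness of the Pauli
matrices gives
\begin{equation}
(\bar\sigma^\mu)_{AB}(\bar\sigma_\mu)_{CD}
=2(\delta_{AB}\delta_{CD}-\delta_{AD}\delta_{CB})=2\,\epsilon_{AC}\,\epsilon_{BD}.
\end{equation}
The two operators (\ref{O}) differ only in their color indices, so
\begin{equation}\label{A2}
H_{eff}=(b_{Li}^T\,\epsilon\,c_{Lk})\,L^{ik},
\end{equation}
\begin{equation}\label{A3}
L^{ik}=-\frac{8G_F}{\sqrt2}\sum_qV_{qb}V_{cs}^*\,\epsilon_{AC}
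\left(C_1\,q_{LA}^{\dagger i}s_{LC}^{\dagger k}
+C_2\,q_{LA}^{\dagger k}s_{LC}^{\dagger i}\right).
\end{equation}
For $q=c$ the field $q^\dagger$ creates the $c$ quark, which is counted among the
remaining degrees of freedom. Thus $L$ contains neither the $b$ nor the $\bar c$.

In the effective theory the $b$ is at rest and the $\bar c$ has rapidity $y$ along
$z$. Let $b_r$ annihilate a $b$ and let $\bar c_r^\dagger$ create a $\bar c$, each
with spin $r$ along $z$ in its own rest frame. Let $\chi_r$ be the real eigenvectors
of $\sigma_3$. Apart from normalization and the usual phases $e^{\mp im_Qv_Q\cdot x}$,
the left-handed components are
\begin{equation}
b_L=\sum_r\chi_r\,b_r,\qquad
c_L=\sum_re^{-y\sigma_3/2}\,\epsilon\chi_r\,\bar c_r^\dagger
=\sum_re^{ry}\,\epsilon\chi_r\,\bar c_r^\dagger .
\end{equation}
The last step uses $\sigma_3\epsilon\chi_r=-2r\,\epsilon\chi_r$. Since
$\epsilon^2=-1$ and the fields anticommute, Eq.~(\ref{A2}) becomes
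\begin{equation}\label{A5}
H_{eff}=\sum_re^{ry}\,T_{rr},\qquad
T_{r'r}=\bar c^\dagger_{r'k}\,b_{ri}\,L^{ik}.
\end{equation}

The leading Lagrangian is
\begin{equation}
{\cal L}=\sum_r\left(b_r^\dagger\,iv\cdot D\,b_r
+\bar c_r^\dagger\,iv'\cdot D\,\bar c_r\right)+{\cal L}_{rest},
\end{equation}
where $v'$ is the four-velocity of $H$. For charmonium one adds the spin independent
kinetic terms. In either case ${\cal L}$ is invariant under independent rotations
$SU(2)_b\times SU(2)_{\bar c}$ of the two spin labels. Renormalization respects this
symmetry. It can change $L$, but not the weights $e^{ry}$ in Eq.~(\ref{A5}).

The light degrees of freedom of the $\Lambda_b$ have spin zero. Hence the two states
$|\Lambda_b,r\rangle$ form one doublet of $SU(2)_b$, and are singlets of
$SU(2)_{\bar c}$. The symmetry commutes with the $S$ matrix, so the outgoing states
can be labeled $|r',m;X\rangle$, where $r'$ is the spin of the $\bar c$ and $m$ is the
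projection of $j$. For fixed $m$ and $X$ they form a doublet of $SU(2)_{\bar c}$ and
are singlets of $SU(2)_b$. Schur's lemma, applied to each group in turn, gives
\begin{equation}
\langle r',m;X|\,T_{t't}\,|\Lambda_b,r\rangle=\delta_{r't'}\,\delta_{rt}\,N_m(X).
\end{equation}
Therefore $\langle r',m;X|H_{eff}|\Lambda_b,r\rangle=e^{ry}\delta_{r'r}N_m(X)$.
Coupling $r'$ and $m$ to $|J,M\rangle$ gives Eq.~(\ref{main}). Equation
(\ref{rates}) then follows from
\begin{equation}
\big|\langle\tfrac12\,r;\,j,M-r\,|\,j\pm\tfrac12,M\rangle\big|^2
=\frac{j+\frac12\pm2rM}{2j+1}.
\end{equation}

Next let $\rho_b=\frac12(1+{\bf P}\cdot\vec\sigma)$ be the initial spin matrix. In the
basis $(r',m)$ the final spin matrix is the direct product
\begin{equation}\label{A9}
\rho=\left(e^{y\sigma_3/2}\rho_b\,e^{y\sigma_3/2}\right)\otimes\sum_XN(X)N(X)^\dagger .
\end{equation}
The trace of the first factor is $\cosh y+P_z\sinh y$, which is Eq.~(\ref{pol}). For
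${\bf P}=0$ and $j=\frac12$,
\begin{equation}
\rho=\frac\Gamma4\,(1+\beta\sigma_3)\otimes(1+{\bf n}\cdot\vec\sigma'),
\qquad n_z=\zeta,\quad|{\bf n}|\le1,
\end{equation}
where the inequality expresses the positivity of the second factor in Eq.~(\ref{A9}).
The projector on the spin one state with zero component along a unit vector ${\bf k}$
is $\frac14[1+\vec\sigma\cdot\vec\sigma'
-2(\vec\sigma\cdot{\bf k})(\vec\sigma'\cdot{\bf k})]$. Its trace with $\rho$ is
\begin{equation}
G({\bf k})=\frac\Gamma4\left[1+\beta\zeta-2\beta\,k_z\,({\bf n}\cdot{\bf k})\right].
\end{equation}
In polar coordinates, and with Eq.~(\ref{half}), this is Eq.~(\ref{G}). A pion
emitted along ${\bf k}$ selects this state, while a photon or a massless lepton pair
selects the two orthogonal ones. This gives the two distributions quoted in the text.

It remains to obtain Eq.~(\ref{fact}). In factorization one of the two fields in
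Eq.~(\ref{A3}) enters the meson and the other enters the baryon. The first is
replaced by a left-handed spinor of rapidity $y$ and spin $m$, namely
$e^{-my}\chi_m$. By Eq.~(\ref{ff}) the second is replaced by the left-handed part of
$(F_1+F_2\gamma^0)u_B$. The baryon moves along $-z$ and $\gamma^0$ exchanges the
chiralities, so this part is
$(F_1e^{-\lambda y_B}+F_2e^{\lambda y_B})\chi_{-\lambda}$. Contraction with
$\epsilon$ gives $\pm\delta_{m\lambda}$, and Eq.~(\ref{fact}) follows. For $y_B>0$
the choices $F_2/F_1=-e^{-y_B}$ and $F_2/F_1=-e^{y_B}$ give $N_+=0$ and $N_-=0$
respectively. They correspond to $\zeta=-1$ and $\zeta=+1$, and attain the two limits
in Eq.~(\ref{bound}).

\end{document}
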